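\documentclass[prl,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\eps}{\epsilon}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bk}{{\bf k}}
\begin{document}
\title{Nonperturbative Shift of Condensation Temperature for Ideal Trapped Bose Gases with Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive the leading shift of the condensation temperature of a harmonically trapped ideal Bose gas in a Gaussian random potential without expanding in the disorder strength $R$. The result is proved for a typical single realization, when the shift exceeds the finite-size correction, and for a class of correlations that includes the Gaussian and the Lorentzian one. For $N$ particles and a correlation length $\xi$ comparable to the thermal wavelength, the known first-order shift is asymptotically exact if and only if $R\xi\ln^2N\to0$. Beyond this threshold rare wells dominate. The shift then grows as $R^2\ln^2N$ at first, and at fixed disorder it diverges with $N$, at different rates for the two correlations. In all these regimes only one level is macroscopically occupied.
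\end{abstract}
\maketitle

The critical temperature of a trapped atomic gas is among the best understood quantities in the physics of Bose-Einstein condensation. For $N$ ideal bosons in a trap $U(\bx)=\frac12\sum_i\omega_i^2x_i^2$ its leading value is $T_0=\omega[N/\zeta(3)]^{1/3}$. Here $\omega=(\omega_1\omega_2\omega_3)^{1/3}$, and $\hbar$, $k_B$, and the atomic mass are set to one. The correction due to a weak repulsion has been calculated to first \cite{Giorgini} and second order \cite{Arnold}, measured \cite{Gerbier}, and derived rigorously in a mean-field limit \cite{Deuchert}.

Much less is established for a static random potential $V(\bx)$, such as that of a laser speckle \cite{Lye}. The usual model is a centered Gaussian field with $\overline{V(\bx)V(\by)}=R(\bx-\by)$ and Fourier transform $R(\bk)=Rf(\xi|\bk|)$. The homogeneous disordered gas has been studied by perturbation theory \cite{Lopatin}, the renormalization group \cite{Zobay}, and Monte Carlo methods \cite{Pilati}. For the trap, Timmer, Pelster, and Graham \cite{TPG} found a positive shift to first order in $R$. For the Gaussian correlation $f(q)=e^{-q^2/2}$ it reads
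\begin{equation}
\frac{T_c-T_0}{T_0}=\frac{8R\xi}{3(2\pi)^{3/2}\zeta(3)}\sum_{n=1}^\infty\frac{1}{n^2(n+4T_0\xi^2)}\,,
\label{old}
\end{equation}
and they obtained a similar result for the Lorentzian $f(q)=1/(1+q^2)$. Later work on the trapped gas has used Hartree-Fock replica theory \cite{Khellil} or scaling arguments at zero temperature \cite{Falco}. Rigorous results for the ideal gas concern boxes with potentials that are bounded from below \cite{Lenoble,Sznitman}.

The derivation of (\ref{old}) places the edge of the spectrum at the Born self-energy. A Gaussian potential, however, has no such edge. Rare wells bind states at any depth \cite{Halperin}, and a wide trap samples many of them. The resulting lowest level in a large box is known for smooth \cite{GKM}, power-law correlated \cite{Chen}, and white noise \cite{Hsu}, and for two ranges of shrinking correlation length \cite{Lamarre}. To our knowledge, neither the range of validity of (\ref{old}) nor the law that replaces it has been determined.

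In this letter we answer both questions for the noninteracting Hamiltonian $H=H_0+V$, $H_0=-\nabla^2/2+U$, which underlies Ref.~\cite{TPG}. Let $E_0\le E_1\le\ldots$ be its levels for one realization of $V$, and put $\Delta_j=E_j-E_0$. As usual for a finite system \cite{Ketterle}, $T_c$ is defined by the saturation of the excited levels:
\begin{equation}
N_{\rm ex}(T_c)=N\,,\qquad N_{\rm ex}(T)=\sum_{j\ge1}\frac{1}{e^{\Delta_j/T}-1}\,.
\label{def}
\end{equation}
We determine in turn $E_0$, the spacings of the low levels, and the population of the thermal cloud. They combine to the main result, Eqs.~(\ref{main1}) and (\ref{main2}).

We assume that $R(\bx)$ is nonnegative and integrable. The function $f$ is to be nonincreasing, with $f(0)=1$, $\int_0^\infty f\,dq<\infty$, and $f(q)\ge ae^{-q^2/a}$ for some $a>0$. Both correlations above qualify. With $f$ and the ratios $\omega_i/\omega$ fixed, we consider any sequence of parameters such that
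\begin{equation}
\omega\xi/R\to0\,,\qquad R\xi\le{\rm const}\,,\qquad T_0\xi^2\ge{\rm const}>0\,.
\label{limit}
\end{equation}
The first condition says that the disorder-induced shift exceeds the finite-size shift. The second allows both vanishing and fixed disorder. The third says that $\xi$ is at least a fixed fraction of the thermal wavelength. The large parameter is
\begin{equation}
L=-3\ln(\omega\xi^2)=\ln N-\ln[\zeta(3)(T_0\xi^2)^3]\to\infty\,.
\end{equation}
During the derivation we set $\xi=1$, so that $\omega^{-3}=e^L$. Positive constants $c,C$ may change from line to line but are uniform along the sequence. ``Typically'' means with probability tending to one, and the symbols $O$ and $o$ for random quantities are meant in probability.

Two energies govern the problem. The first is the Born energy $\Sigma=\Sigma_\infty$, where
\begin{equation}
\Sigma_t=\int d^3x\,\frac{R(\bx)}{2\pi|\bx|}\,e^{-2\bx^2/t}\,,\qquad
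\Sigma=\int\frac{d^3k}{(2\pi)^3}\,\frac{2R(\bk)}{\bk^2}\propto R\,.
\end{equation}
The second is the optimal-fluctuation energy \cite{Halperin} of a well that has probability $e^{-\ell}$,
\begin{equation}
W(\ell)=\sup_{\|\phi\|=1}\left[\sqrt{2\ell D(\phi^2)}-K(\phi)\right].
\label{W}
\end{equation}
Here $K(\phi)=\frac12\|\nabla\phi\|^2$ and $D(g)=\int d^3x\,d^3y\,g(\bx)R(\bx-\by)g(\by)$, and all wave functions are real. We abbreviate
\begin{equation}
W=W(L)\,,\qquad\E=\Sigma+W\,,\qquad\eps=(R^2/\E)^{1/8}\,.
\end{equation}

The function $W(\ell)$ is positive and depends on $R$ and $\ell$ only through $R\ell$. Dilating $\phi$ by $s\ge1$ divides $K$ by $s^2$ and, since $f$ is monotone, divides $D$ by at most $s^3$. Hence
\begin{equation}
\sqrt s\,W(\ell)\le W(s\ell)\le s^2W(\ell)\,,\qquad
c\min\{(R\ell)^2,(R\ell)^{1/2}\}\le W(\ell)\le w_0(R\ell)^2\,.
\label{scal}
\end{equation}
The last bound follows from $R(\bk)\le R$ and the sharp inequality $\int\phi^4\le\kappa\|\phi\|\,\|\nabla\phi\|^3$, $\kappa\approx0.0407$ \cite{Weinstein}, with $w_0=27\kappa^2/8\approx5.60\cdot10^{-3}$. Dilating the optimizer shows that this bound is asymptotically attained for $R\ell\to0$. Furthermore, the Schur test gives $D(\phi^2)\le\sup(R*\phi^2)\le s_m[K(\phi)+m]$ for every $m>0$, where $s_m=\int d^3k\,(2\pi)^{-3}R(\bk)/(\bk^2/2+m)$. Thus $W(\ell)\le m+\ell s_m/2$, and $s_m\to0$ for $m\to\infty$. Altogether,
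\begin{equation}
\E=o(L)\,,\qquad R^2/W\le CL^{-1/2}\,,\qquad\eps\to0\,,\qquad
W/\E\le\min\{1,w_0\eps^8L^2\}\le C\eps^2\sqrt L\,.
\label{small}
\end{equation}
Passing to subsequences, we may assume that one of two cases holds throughout:
\begin{align}
{\rm(A)}\quad&W\le\sqrt\eps\,\E\,,&&\text{so that}\quad R\to0\,,\quad\E\le CR\,,\quad RL^2\le CR^{1/16}\,;\label{A}\\
{\rm(B)}\quad&W>\sqrt\eps\,\E\,,&&\text{so that}\quad\eps\ge cL^{-4/15}\,,\quad R\ge cL^{-3}\,.\label{B}
\end{align}
The implications follow from (\ref{scal}) and (\ref{small}).

We begin with a single cube $B$ of side $b=(\eps\E)^{-1/2}$. Following the exponential transformation of Hairer and Labb\'e \cite{Hairer}, we put $w=(-\nabla^2/2+\E)^{-1}V$ and $\psi=e^{-w}\phi$, with $\phi$ supported in $B$. An integration by parts yields
\begin{equation}
K(\psi)+\int V\psi^2=\frac12\int e^{-2w}|\nabla\phi|^2+\int(\E w-\Sigma'-Y)\,\psi^2\,.
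\label{trans}
\end{equation}
Here $|\nabla w|^2/2=\Sigma'+Y$ has been split into mean and fluctuation. The covariance $\Gamma$ of $w$ has the Fourier transform $R(\bk)/(\bk^2/2+\E)^2$. With $R(\bk)\le R$ this gives
\begin{equation}
0\le\Sigma-\Sigma'\le CR\sqrt\E=C\eps^4\E\,,\qquad\overline{w^2}\le C\eps^4\,,\qquad
\overline{[w(\bx)-w(\by)]^2}\le R|\bx-\by|/\pi\,.
\end{equation}
Dudley's entropy bound \cite{Ledoux} then implies $\overline{\sup_B|w|}\le C(\eps^2+\sqrt{Rb})\le C\eps^{7/4}$.

The fluctuation obeys $|\int Y\psi^2|\le\|Y\|_BK(\psi)$, where $\|Y\|_B^2=\int_B\int_BY(\bx)Y(\by)/(2\pi|\bx-\by|)^2$ is the squared Hilbert-Schmidt norm of $(-\nabla^2/2)^{-1/2}Y1_B(-\nabla^2/2)^{-1/2}$. By Wick's theorem $Y$ has the covariance $\frac12\sum_{ij}(\partial_i\partial_j\Gamma)^2$. Hardy's inequality $\int g^2/\bx^2\le4\int|\nabla g|^2$ therefore leads to
\begin{equation}
\overline{\|Y\|_B^2}\le Cb^3\int d^3k\,\frac{R(\bk)^2}{\bk^2}\le Cb^3R\Sigma\le C\eps^{5/2}\,.
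\end{equation}
We call a potential \emph{regular} in $B$ if $\sup_B|w|\le\eps$ and $\|Y\|_B\le\eps$. By Markov's inequality, $V$ is regular with probability at least $1-C\sqrt\eps$. For a regular potential $v$, the inequality $K(\psi)\le\int e^{-2w}|\nabla\phi|^2+2\int(\Sigma'+Y)\psi^2$ gives $K(\psi)\le C[K(\phi)+\E\|\phi\|^2]$. So (\ref{trans}) becomes
\begin{equation}
\Big|K(\psi)+\int v\psi^2+\Sigma\|\psi\|^2-K(\phi)\Big|\le C\eps\left[K(\phi)+\E\|\phi\|^2\right].
\label{cell}
\end{equation}
Thus a regular potential acts like the constant $-\Sigma$.

Rare potentials are controlled by Borell's inequality \cite{Borell}. It states that a set of Gaussian measure at least $1/2$, enlarged by the Cameron-Martin ball of radius $\sqrt{2\ell}$, has measure at least $1-e^{-\ell}$. With this probability, therefore, $V=v+h$, where $v$ is regular and $|\int hg|\le\sqrt{2\ell D(g)}$ for all $g$. Since $R(\bx)\ge0$, we have $D(\psi^2)\le e^{4\eps}D(\phi^2)$. Let $-\lambda_B$ be the lowest Dirichlet level of $-\nabla^2/2+V$ in $B$. Combining (\ref{W}), (\ref{scal}), and (\ref{cell}), we obtain for every $\ell>0$
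\begin{equation}
P\big[\lambda_B>\Sigma+(1+C\eps)W(\ell)+C\eps\E\big]\le e^{-\ell}\,.
\label{tail}
\end{equation}

Next we include the trap. We cover space with a lattice of overlapping cubes $B_i$ of side $b$. We choose functions $\chi_i$ supported in them with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le C\eps\E$. With $U_i=\min_{B_i}U$, the identity $\sum K(\chi_i\psi)=K(\psi)+\frac12\int\sum|\nabla\chi_i|^2\psi^2$ gives
\begin{equation}
\langle\psi,H\psi\rangle\ge\sum_i(U_i-\lambda_{B_i}-C\eps\E)\,\|\chi_i\psi\|^2\,.
\label{IMS}
\end{equation}
For $n=0,1,\ldots$ the shell $n^2\E\le U_i<(n+1)^2\E$ contains at most $C(n+1)^3(\E/\omega)^3\le C(n+1)^3L^3e^L$ cubes. There we use (\ref{tail}) with $\ell=L+z+n$, $z>0$, for which (\ref{scal}) gives $W(\ell)\le[(1+2z/L)^2+n^2/2]W$. Except with probability $CL^3e^{-z}$, all cubes then satisfy
\begin{equation}
U_i-\lambda_{B_i}\ge-\Sigma-(1+C\eps)(1+2z/L)^2W-C\eps\E+n^2\E/3\,.
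\label{shell}
\end{equation}
Choosing $z=\sqrt L$ and using (\ref{small}), we find that typically $E_0\ge-(1+C\eps)\E$. Integrating over $z$ shows that the positive part of $\Lambda(V)=-E_0$ has mean at most $C\E$.

The same argument applies to $\pm2V$, for which $\E$ is larger by a factor of at most 16. In particular, $V$ is form bounded relative to $H_0$ with bound $1/2$. This defines $H$, with discrete spectrum, even if $V$ is only a distribution, as in the Lorentzian case. In that case the path integrals below are evaluated with a smoothed $V$, and the bounds on them are uniform as the smoothing is removed.

A matching upper bound on $E_0$ requires a trial state. In case (A) we use the cube centered at the origin, in which $V$ is typically regular, and a function $\phi$ of width $\min\{b,\omega^{-1/2}\}$. Then (\ref{cell}) gives $E_0\le-\Sigma+C(\eps\E+\omega)$.

In case (B) we have to find a rare well. We cut a nearly optimal function for (\ref{W}) into the pieces $\chi_i\phi$. Since $\sqrt D$ obeys the triangle inequality, one normalized piece, again called $\phi$, satisfies $\sqrt{2LD}-K\ge W-C\eps\E$, where $D=D(\phi^2)$ and $K=K(\phi)$. Together with $2\sqrt{2LD}-K\le W(4L)\le16W$ this implies $W/2\le\sqrt{2LD}\le16W$ and $K\le16W$. For the translates $\phi_\by$ we define
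\begin{equation}
X_\by=-D^{-1/2}\int V\phi_\by^2\,,\qquad h_\by=D^{-1/2}R*\phi_\by^2\ge0\,.
\end{equation}
The $X_\by$ are standard normal variables. Their correlation is nonnegative and has the spatial integral $R/D\le L^C$, so it exceeds $L^{-2}$ only on a set of volume at most $L^C$. The region $U\le\eps\E$ has a volume of at least $L^{-C}e^L$. It thus contains $M\ge L^{-C}e^L$ points whose pair correlations are at most $L^{-2}$.

Let $r=(1-\eps)\sqrt{2L}$ and $p=P[X_\by\ge r]\ge ce^{-r^2/2}/r$. Then $Mp\ge L^{-C}e^{\eps L}\to\infty$ by (\ref{B}). The derivative of $P[X_\by\ge r,X_{\by'}\ge r]$ with respect to the correlation is the joint density at $(r,r)$, which is here at most $Ce^{-r^2}$. This pair probability is therefore at most $p^2(1+C/L)$. By Chebyshev's inequality, typically at least $Mp/2$ of the points have $X_\by\ge r$.

With an independent standard normal variable $\eta$ we now write $V=v_\by-(X_\by-\eta)h_\by$. The field $v_\by$ has the law of $V$ and is independent of $X_\by$. So on average at most $C\sqrt\eps Mp$ points have both $X_\by\ge r$ and a $v_\by$ that is irregular in the cube carrying $\phi_\by$. Hence there is typically a point with $X_\by-\eta\ge(1-2\eps)\sqrt{2L}$ and regular $v_\by$. At this point we apply (\ref{cell}) to $v_\by$ and $\phi_\by$. We use $\int h_\by\psi^2\ge e^{-2\eps}\sqrt D$ and $U\le C\eps\E$ on the cube, and get $E_0\le-\E+C\eps\E$. In both cases we have now shown that
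\begin{equation}
E_0=-(\Sigma+W)\,[1+o(1)]\,.
\label{E0}
\end{equation}

This alone does not fix $T_c$, because levels close to $E_0$ could dominate the sum (\ref{def}). We must therefore estimate
\begin{equation}
S=\sum_{j\ge1,\ \Delta_j\le\delta}\frac1{\Delta_j}\,,\qquad
\delta=\E/2\ \text{ in (A)}\,,\qquad\delta=W/16\ \text{ in (B)}\,.
\end{equation}
Note that $\E^2/\delta\le C\E+o(1)$ by (\ref{small}). We claim that the following event ${\cal G}$ is typical. There is a set $\Omega$ of volume at most ${\cal V}$ such that all normalized eigenfunctions with $\Delta_j\le\delta$ obey
\begin{equation}
K(\psi_j)\le C\E\,,\qquad\int_\Omega\psi_j^2\ge\frac12\,,
\label{good}
\end{equation}
where ${\cal V}=C\E^{3/2}/\omega^3$ in (A) and ${\cal V}=L^Ce^{L/2}$ in (B).

Indeed, these levels are negative by (\ref{E0}). So $H_0=2H-(H_0+2V)$ gives $\langle\psi_j,H_0\psi_j\rangle\le\Lambda(2V)\le C\E$. This proves the first bound, and in case (A) also the second, with $\Omega=\{U\le2C\E\}$. In case (B) we take for $\Omega$ the union of those cubes of the shell $n=0$ in which the event in (\ref{tail}) occurs for $\ell=L/2$. Typically there are at most $L^4e^{L/2}$ of them. By (\ref{scal}) and (\ref{shell}), all other cubes have $U_i-\lambda_{B_i}\ge-(1+C\eps)\E+W/4$. Then (\ref{IMS}) bounds the weight outside $\Omega$ by $4(\delta+C\eps\E)/W\le1/2$.

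Suppose now that ${\cal G}$ occurs and $\Delta_j\le\delta$ for some $j\ge1$. Put $\nu=j+1$ and let $V'$ be an independent copy of $V$. We denote by $G$ the $V'$-average of the largest eigenvalue of the $\nu\times\nu$ matrix $-\int V'\psi_a\psi_b$, $0\le a,b\le j$. The traceless part of this matrix is $-\int V'Q$, where
\begin{equation}
Q_{ab}(\bx)=\psi_a(\bx)\psi_b(\bx)-\delta_{ab}\,\rho(\bx)/\nu\,,\qquad\rho=\sum_a\psi_a^2\,.
\end{equation}
By the symmetry $V'\to-V'$, the mean distance between the extreme eigenvalues is $2G$. This distance is at least $\nu^{-1/2}|\int V'Q|$, where $|\cdot|$ is the Frobenius norm. The mean norm of a centered Gaussian vector is at least $\sqrt{2/\pi}$ times its root mean square. Therefore
\begin{equation}
G^2\ge\frac c\nu\int d^3k\,R(\bk)\,|Q(\bk)|^2\,.
\label{G1}
\end{equation}

Since $|Q(\bx)|=\rho(\bx)\sqrt{1-1/\nu}$, the bounds (\ref{good}) give $\int_\Omega|Q|\ge\nu/\sqrt8$ and $\int|\nabla Q|\le C\nu\sqrt\E$. Let $\vartheta$ be a Schwartz function of unit integral whose Fourier transform is bounded by one and supported in the unit ball. Convolve $Q$ with $k_0^3\vartheta(k_0\bx)$. The result $\tilde Q$ satisfies $\int|Q-\tilde Q|\le C\nu\sqrt\E/k_0\le\nu/10$ if $k_0$ is a large fixed multiple of $\sqrt\E$. Thus $\int_\Omega|\tilde Q|\ge\nu/4$, and $\int|\tilde Q|^2\ge\nu^2/(16{\cal V})$ by the Schwarz inequality. As $R(\bk)\ge cRe^{-C\E}$ for $|\bk|\le k_0$, we conclude from (\ref{G1}) that
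\begin{equation}
G^2\ge G_j^2:=c\,jRe^{-C\E}/{\cal V}\,.
\end{equation}

This splitting of nearly degenerate levels shows that they are rare. We use a perturbation by an independent copy, an idea familiar from the study of multiple valleys in Gaussian landscapes \cite{Chatterjee}. The function $g(t)=\overline{\Lambda(tV)}$ is convex and even, with $g(1)\ge g(0)\ge-C\omega$ and $g(2)\le C\E$. Since $V+sV'$ has the law of $\sqrt{1+s^2}\,V$, we have for $0\le s\le1$
\begin{equation}
\overline{\Lambda(V+sV')-\Lambda(V)}\le\frac{s^2}2\,[g(2)-g(1)]\le Cs^2\E\,.
\end{equation}
At fixed $V$, the variational principle shows that the $V'$-average of the same difference is at least $\max\{0,sG-\Delta_j\}$. For $0<x\le\delta$ we choose $s=2x/G_j$ and obtain
\begin{equation}
P[{\cal G},\ \Delta_j\le x]\le\frac{Cx\E}{G_j^2}=\frac{Ax}{j}\,,\qquad A=\frac{C\E{\cal V}e^{C\E}}{R}\,.
\label{gap}
\end{equation}
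If $s>1$, then $x\E/G_j^2>1/4$ and (\ref{gap}) holds trivially.

Put $Z(t)={\rm Tr}\,e^{-tH}$. The number of negative levels is at most $Z(1/(4\E))$, which is typically below $e^{2L}$ by the estimate (\ref{Z}) derived next. So $S$ is bounded by at most $3L$ terms $S_i=2^i/\Delta_{2^i}$, where we set $S_i=0$ if $\Delta_{2^i}>\delta$. According to (\ref{gap}), $P[{\cal G},\,S_i\ge y]\le A/y$. Typically no $S_i$ exceeds $AL^2$. Truncated at this value, each has on ${\cal G}$ a mean of at most $A(1+2\ln L)$. Hence $S=O(AL\ln L)$. Inserting ${\cal V}$ and using (\ref{small})--(\ref{B}), we find
\begin{equation}
\omega^3S=O(\E\sqrt R\,L\ln L)=o(\E)\ \text{ in (A)}\,,\qquad
\omega^3S=O(e^{-L/3})=o(\E)\ \text{ in (B)}\,.
\label{S}
\end{equation}

It remains to treat the thermal cloud. We average the Feynman-Kac formula over $V$ and integrate over the center of mass $\bx_{\rm cm}$ of the closed path. This yields exactly
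\begin{equation}
\overline{Z(t)}=\frac{\langle e^{I-J}\rangle}{(t\omega)^3}\,,\qquad
I=\frac12\int_0^t\!\!\int_0^td\tau\,d\tau'\,R(\bx_\tau-\bx_{\tau'})\,,\qquad
J=\int_0^td\tau\,U(\bx_\tau-\bx_{\rm cm})\,,
\end{equation}
where $\langle\cdot\rangle$ refers to a Brownian bridge from the origin to itself. Scaling gives $\langle J\rangle\le Ct^2\omega^2$. The free heat kernel obeys $\int_0^tp_\tau(\bx)p_{t-\tau}(\bx)\,d\tau=p_t(2\bx)/(\pi|\bx|)$, as a Laplace transformation shows. Together with the cyclic symmetry of the bridge this gives $\langle I\rangle=t\Sigma_t$.

By Jensen's inequality, cyclic symmetry, and time reversal, $\langle I^k\rangle$ is at most the $k$th moment of $t\int_0^{t/2}R(\bx_\tau)\,d\tau$. The first half of the bridge has a density of at most $2^{3/2}$ relative to free Brownian motion. Moreover, $\int d^3y\,R(\by)/(2\pi|\bx-\by|)\le\Sigma$ for all $\bx$. Time ordering thus yields $\langle I^k\rangle\le2^{3/2}k!\,(t\Sigma)^k$.

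The variance of $Z$ involves two paths and the additional factor $e^{I_{12}}-1$, where $I_{12}=\int\!\!\int R(\bx_\tau-\by_{\tau'})$. As $R$ is nonnegative and positive definite, $0\le I_{12}\le I_1+I_2$. So this factor is at most $I_{12}e^{I_1+I_2}$. We drop the trap for the second path and integrate over its position, which turns $I_{12}$ into $Rt^2$. For $t\Sigma\le1/4$ we arrive at
\begin{equation}
\overline{Z(t)}=\frac{1+t\Sigma_t+O(t^2\Sigma^2+t^2\omega^2)}{(t\omega)^3}\,,\qquad
{\rm Var}\,Z(t)\le\frac{CR}{t^{5/2}\omega^3}\,.
\label{Z}
\end{equation}

We can now state the result. Let $T_*$ be the solution of
\begin{equation}
\zeta(3)\,T_0^3=F(T_*)\,,\qquad
F(T)=T^3\sum_{n=1}^\infty\frac1{n^3}\exp\left[-\frac nT\left(\Sigma-\Sigma_{n/T}+W\right)\right].
\label{main1}
\end{equation}
It is unique and exceeds $T_0$, because $t(\Sigma-\Sigma_t)$ is positive and increases with $t$. Then, along every sequence (\ref{limit}),
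\begin{equation}
\frac{T_c-T_0}{T_*-T_0}\to1\qquad\text{in probability}\,.
\label{main2}
\end{equation}
For the proof we expand the Bose function up to an order $n_0$:
\begin{equation}
N_{\rm ex}(T)=\sum_{n=1}^{n_0}\left[e^{nE_0/T}Z(n/T)-1\right]+N'\,,\qquad
0\le N'\le TS+\frac T\delta\,e^{n_0E_0/T}Z(n_0/T)\,.
\label{split}
\end{equation}
By passing to subsequences, it suffices to treat $\E/T_0\to0$ and $\E/T_0\ge c$.

If $\E/T_0\to0$, we take $T=T_0+O(\E)$ and $n_0=\lfloor T/(4\E)\rfloor$. From (\ref{S}) and (\ref{Z}) we get $\omega^3N'=o(T\E)+O(T\E^3/\delta)=o(T^2\E)$. Likewise $\omega^3n_0=o(T^2\E)$. The standard deviations of the terms $\omega^3Z(n/T)$ add up to at most $C\sqrt{R\omega^3}\,T^{5/4}=o(T^2\E)$. In the remaining sum we insert (\ref{E0}) and (\ref{Z}) and expand to first order in $n\E/T$. The second-order terms, and the extension of the sum to infinity, contribute $O(T\E^2\ln n_0)$. Thus
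\begin{equation}
\omega^3N_{\rm ex}(T)=\zeta(3)T^3-T^2\sum_{n=1}^\infty\frac{\E-\Sigma_{n/T}}{n^2}+o(T^2\E)\,.
\label{exp}
\end{equation}
The function $F(T)$ has the same expansion. Since $|t\,\partial_t\Sigma_t|\le\Sigma$, we may replace $T$ by $T_0$ in the second term. Both functions increase with $T$, so $T_c-T_0$ and $T_*-T_0$ both equal
\begin{equation}
\frac1{3\zeta(3)}\left[\sum_{n=1}^\infty\frac{\Sigma-\Sigma_{n/T_0}}{n^2}+\zeta(2)\,W\right]+o(\E)\,.
\label{lin}
\end{equation}
The bracket is at least $c\E$ because $T_0\ge c$. This proves (\ref{main2}) in the first case.

If $\E/T_0\ge c$, then case (B) applies and $\Sigma/\E\to0$ by (\ref{small}). From (\ref{main1}) we read off $(1+c)T_0\le T_*\le C\E$. Also $\Sigma/T_*\to0$, since bounded $\E$ forces $\Sigma\to0$, whereas $\E\to\infty$ forces $T_*\to\infty$. Put $\Phi(T,E)=T^3\zeta_3(e^{-E/T})$ with $\zeta_3(z)=\sum_nz^n/n^3$, and let $T=uT_*$ with fixed $u>0$. In (\ref{split}) we have $T/\delta\le C$ and $\omega^3TS=o(1)$. Using (\ref{Z}) at fixed $n_0$ and then letting $n_0\to\infty$, we find
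\begin{equation}
\omega^3N_{\rm ex}(T)=\Phi(T,-E_0)[1+o(1)]+o(1)\,,\qquad F(T)=\Phi(T,\E)[1+o(1)]\,.
\end{equation}
The function $\Phi$ is homogeneous of degree three and decreases with $E$. For $u>1$, (\ref{E0}) typically gives $-E_0\le u\E$, so that $N_{\rm ex}(uT_*)\ge[u^3-o(1)]N$. For $u<1$ we get $N_{\rm ex}(uT_*)\le[u^3+o(1)]N$ in the same way. Hence $T_c/T_*\to1$, which completes the proof of (\ref{main2}).

These estimates also confirm that $T_c$ marks condensation into a single level in the grand-canonical ensemble. As $N_{\rm ex}(T)/T$ increases with $T$, the ground state holds at least $N(1-T/T_c)$ particles for $T<T_c$. Every other level then holds at most $T_c(S+1/\delta)=o(N)$. At $T=T_0+u(T_*-T_0)$ with fixed $u>1$, the sum in (\ref{split}) typically still exceeds $N$ if $E_0$ is replaced by $E_0-\theta\E$ with a small fixed $\theta>0$. So the chemical potential lies below $E_0-\theta\E$, and no level holds more than $T/(\theta\E)=o(N^{1/3})$ particles.

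Let us now restore $\xi$ and discuss the consequences. The sum in (\ref{lin}) is the first-order shift for an arbitrary admissible correlation. For the Gaussian and the Lorentzian one finds, respectively,
\begin{equation}
\Sigma_t=\frac{2R}{(2\pi)^{3/2}\xi}\,\frac t{t+4\xi^2}\,,\qquad
\Sigma_t=\frac{R}{2\sqrt\pi\,\xi}\,z\,e^{z^2}{\rm erfc}(z)\quad\text{with}\quad z^2=\frac t{8\xi^2}\,.
\end{equation}
These reproduce (\ref{old}) and the Lorentzian formula of Ref.~\cite{TPG}. The term $\zeta(2)W$ is absent there. By (\ref{scal}), $W/\Sigma\to0$ holds precisely when $R\xi L^2\to0$, and in that case $\E/T_0\to0$. For $\E/T_0\ge c$, on the other hand, the shift $T_c-T_0\ge cT_*$ is much larger than $\Sigma$. Within (\ref{limit}), first-order perturbation theory is therefore asymptotically exact if and only if
\begin{equation}
R\xi L^2\to0\,.
\label{crit}
\end{equation}
In the wider range $R\xi L\to0$ we have $W\simeq w_0R^2L^2$, so that
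\begin{equation}
\frac{T_c-T_0}{T_0}\simeq\frac1{3\zeta(3)T_0}\sum_{n=1}^\infty\frac{\Sigma-\Sigma_{n/T_0}}{n^2}
+\frac{9\kappa^2\zeta(2)}{8\zeta(3)}\,\frac{R^2L^2}{T_0}\,.
\label{two}
\end{equation}
The new term has the coefficient $2.55\cdot10^{-3}$, independently of the shape of the correlation.

The shape does matter in the thermodynamic limit at fixed $R$, $\xi$, and $T_0$. There (\ref{main1}) gives $T_c\simeq W/[3\ln(W/T_0)]$. For the Gaussian correlation, with variance $\sigma^2=R/(2\pi\xi^2)^{3/2}$, we have $D\le\sigma^2$, and narrow trial functions approach this bound. Hence $W\simeq\sigma\sqrt{2L}$. For the Lorentzian, $R(\bx)=Re^{-|\bx|/\xi}/(4\pi\xi^2|\bx|)$ differs from a Coulomb kernel by a bounded function. Let $\gamma\approx0.659$ be the best constant in $\int\!\!\int\phi^2(\bx)\phi^2(\by)/|\bx-\by|\le\gamma\|\nabla\phi\|$ for $\|\phi\|=1$, so that $-\gamma^2/4$ is the Pekar energy \cite{Miyake}. Maximizing (\ref{W}) over $\|\nabla\phi\|$ gives $W\simeq\frac32[\gamma RL/(8\pi\xi^2)]^{2/3}$. These forms of $W$ correspond to the box results of Refs.~\cite{GKM,Chen}. They lead to
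\begin{equation}
T_{c,{\rm G}}\simeq\frac{2\sigma\sqrt{2\ln N}}{3\ln\ln N}\,,\qquad
T_{c,{\rm L}}\simeq\frac3{4\ln\ln N}\left(\frac{\gamma R\ln N}{8\pi\xi^2}\right)^{2/3}.
\label{div}
\end{equation}
Thus $T_c/T_0$ diverges however weak the fixed disorder is. The two correlations, which are hard to distinguish at first order, give different powers of $\ln N$.

Finally, we turn to the Florence speckle experiment \cite{Lye}, for which Ref.~\cite{TPG} estimated a shift of 3\%. That estimate used $N=3\cdot10^5$, $\xi=5.88\,l_{\rm os}$, and $R=200/l_{\rm os}$, with $l_{\rm os}=\omega^{-1/2}$. Since $\xi>l_{\rm os}$, these values lie outside (\ref{limit}). The appropriate limit is $N\to\infty$ at fixed $H$. We apply (\ref{split}) with $n_0=\lfloor T/(4\Sigma)\rfloor$, for which $N'=O(T)$. Equation (\ref{Z}), with $\Sigma_t\to0$ for $t\to0$, then gives $\omega^3N_{\rm ex}=\zeta(3)T^3+\zeta(2)E_0T^2+o(T^2)$. So disorder changes $T_c$ by $\zeta(2)/[3\zeta(3)]$ times the lowering of the ground level. Jensen's inequality and $I\le\sigma^2t^2/2$ imply $e^{-t\overline{E_0}}\le\overline{Z(t)}\le e^{\sigma^2t^2/2}\,{\rm Tr}\,e^{-tH_0}$. For every $t>0$ it follows that
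\begin{equation}
\frac12\sum_i\omega_i-\overline{E_0}\le\frac{\sigma^2t}2-\frac1t\sum_i\ln\left(1-e^{-t\omega_i}\right).
\end{equation}
The quoted values correspond to $\sigma=0.25\,\omega$. With $t=6/\omega$ the right side is below $0.37\,\omega$ for every trap with all $\omega_i\ge\omega/5$, which includes cigars of aspect ratio 10. The Born value is $\Sigma=4.3\,\omega$. To leading order in $N$, the mean shift in this model is therefore below 0.3\%, less than a tenth of the earlier estimate.

In summary, Eqs.~(\ref{main1}) and (\ref{main2}) give the leading disorder-induced shift of the trapped ideal gas from the perturbative regime up to fixed disorder of any strength. They establish the first-order shift of Ref.~\cite{TPG} for typical single samples, delimit it by the sharp criterion (\ref{crit}), and replace it beyond this criterion by laws such as (\ref{two}) and (\ref{div}). Our error bounds decay slowly in $L$, so the rare-well terms are asymptotic laws and not precise predictions at present particle numbers. We have not treated the white-noise limit $T_0\xi^2\to0$, the non-Gaussian statistics of real speckles, or interactions. A repulsion is expected to limit the population of a rare well \cite{Falco}, and its effect on the term $W$ remains open.

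\end{document}
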